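\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exas}[equation]{Examples}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{^\wedge_p}
\newcommand{\lra}{\longrightarrow}
\newcommand{\catk}{\mathrm{cat}(K)}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diag}{diag}

\begin{document}

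\title[Principal bundles over Davis-Januszkiewicz spaces]{When characteristic classes determine principal bundles over Davis-Januszkiewicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Notbohm proved that, over every Davis-Januszkiewicz space, certain standard Chern, Pontrjagin and Euler classes belong to exactly one vector bundle of a given rank. We determine how far this theorem extends, for all compact connected structure groups and with no restriction on the rank. First we characterize the characteristic classes for which it holds over all complexes. The condition is the vanishing of the low-dimensional homology of explicit compact spaces built from flag manifolds. Then we characterize the simplicial complexes for which it holds for all characteristic classes. This condition involves only the cohomology of full subcomplexes, and lies strictly between $2$-collapsibility and the $2$-Leray property.
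\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The Stanley-Reisner algebra $\Z[K]$ of a finite simplicial complex $K$ is the integral cohomology of a space $DJ(K)$, introduced by Davis and Januszkiewicz \cite{daja}. Let $v_1,\dots,v_m$ be its generators and let $\dim K=n-1$. Notbohm \cite[Theorems 1.1 and 1.2]{no2} constructed a complex vector bundle $\xi$ of rank $n$ over $DJ(K)$ with total Chern class $c(K):=\prod_i(1+v_i)$. He proved that $\xi$, its realification $\xi_\R$, and their sums with trivial bundles are determined by their characteristic classes.

His theorem treats all complexes, but only one kind of characteristic class. Two questions arise. For which characteristic classes is there such a theorem? And for which complexes does it hold for all characteristic classes? We answer both by necessary and sufficient conditions, for principal bundles with any compact connected Lie group $G$ as structure group.

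We begin with some notation. Simplicial complexes are finite and contain the empty face. The vertex set of $K$ is $[m]=\{1,\dots,m\}$. We write $K_I$ for the full subcomplex on $I\subset[m]$, and $K\setminus\mu$ for $K_{[m]\setminus\mu}$. The full simplex on a set $\alpha$ is $\Delta[\alpha]$, and its boundary is $\partial\Delta[\alpha]$. A simplicial map is \emph{non-degenerate} if it is injective on each face. An example is the \emph{folding map} $O_\alpha\to\Delta[\alpha]$ from the boundary of the cross-polytope. Here $O_\alpha$ has two vertices $i_+,i_-$ over each $i\in\alpha$, and its faces are the sets which contain no pair $\{i_+,i_-\}$.

Let $T$ be the circle group. We use the model $DJ(K)=\bigcup_{\alpha\in K}BT^\alpha\subset BT^m$ of \cite{bupa}. Giving a cohomology class of $DJ(K)$ is the same as giving compatible classes on all the $BT^\alpha$. A non-degenerate map $f\colon K'\to K$ induces a map $DJ(K')\to DJ(K)$, and $f^*c(K)=c(K')$.

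The rational characteristic classes of a principal $G$-bundle over $DJ(K)$ form a homomorphism of graded algebras
$$
\theta\colon H^*(BG;\Q)\lra\Q[K].
$$
We call such a homomorphism \emph{admissible} if, for each face $\alpha$, its restriction to $BT^\alpha$ is induced by a homomorphism $\rho_\alpha\colon T^\alpha\to G$. This is necessary for $\theta$ to be realized by a bundle, and $\rho_\alpha$ is unique up to conjugation (Theorem \ref{tori}). For $G=U(r)$ it says that, on each face, the total Chern class is a product of $r$ factors $1+\chi$ with $\chi$ an integral linear form. We denote by $\B(K,\theta)$ the set of isomorphism classes of $G$-bundles which realize $\theta$. As $\Z[K]$ is torsion free, rational coefficients lose no information on Chern, Pontrjagin or Euler classes.

Let $\theta$ be admissible and let $\alpha$ be a non-empty face. For $i\in\alpha$ let $C_i\subset G$ be the centralizer of the image of the $i$-th circle under $\rho_\alpha$. Every $g\in G$ gives a simplex with vertices $gC_i$ in the join of the flag manifolds $G/C_i$. The union of these simplices is a compact space
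$$
J_\alpha:=\Big\{\sum_{i\in\alpha}t_i\,gC_i \;:\; g\in G,\ t_i\geq0,\ \sum_i t_i=1\Big\}\ \subset\ \mathop{*}_{i\in\alpha}G/C_i .
$$
We call $\theta$ \emph{rigid} if, for every non-empty face $\alpha$,
\begin{equation}\label{condition}
\widetilde H_j(J_\alpha;\Z)=0\quad\text{for all } j<|\alpha| .
\end{equation}

\begin{thm}\label{thm1}
Let $G$ be a compact connected Lie group and let $\theta\colon H^*(BG;\Q)\to\Q[K]$ be admissible. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\theta$ is rigid.
\item[(ii)] For every non-degenerate map $f\colon K'\to K$, the identity included, exactly one $G$-bundle over $DJ(K')$ realizes $f^*\theta$.
\item[(iii)] For every face $\alpha$, at most one $G$-bundle over $DJ(O_\alpha)$ realizes the pull back of $\theta$ along the folding map.
\end{itemize}
Moreover, if \eqref{condition} holds for all non-maximal faces $\alpha\ne\emptyset$, then $\theta$ is realized by at least one bundle.
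\end{thm}

In many cases rigidity can be read off from roots or weights. Let $Q$ and $Q_i$ be the coroot lattices of $G$ and $C_i$ with respect to a maximal torus containing the image of $\rho_\alpha$. Let $x_i$ be the cocharacter given by the $i$-th circle.

\begin{thm}\label{thm2}
Let $\theta$ be admissible.
\begin{itemize}
\item[(i)] Condition \eqref{condition} always holds for $|\alpha|\leq2$. For $\alpha=\{i,j,k\}$ it holds if and only if $Q=Q_i+Q_j+Q_k$.
\item[(ii)] Suppose that for each face $\alpha$ the $x_i$, $i\in\alpha$, lie in a common closed Weyl chamber. Then $\theta$ is rigid if and only if, for each $\alpha$, every simple root is non-zero on at most two of them.
\item[(iii)] Let $G=U(r)$ or $SO(r)$. If every weight of every representation $\rho_\alpha$ involves at most one coordinate of $T^\alpha$, then $\theta$ is rigid.
\end{itemize}
\end{thm}

Notbohm's theorems are the case of Part (iii) in which the non-zero weights are the $\pm v_i$, one for each vertex of the face. We recover them with a weaker hypothesis: no Chern or Pontrjagin class of degree above four has to be prescribed.

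\begin{cor}\label{cor1}
Let $\dim K=n-1\geq0$.
\begin{itemize}
\item[(i)] A complex bundle of rank $r$ whose first two Chern classes are those of $c(K)$ exists if and only if $r\geq n$. It is then unique and has total Chern class $c(K)$. Thus it is $\xi\oplus\C^{r-n}$.
\item[(ii)] Let $\eta$ be an oriented real bundle of rank $s$ with $p_1(\eta)=p_1(\xi_\R)$. Then $s\geq2n$. If $s>2n$, then $\eta\cong\xi_\R\oplus\R^{s-2n}$. For $s=2n$ the Euler class is a bijection from the isomorphism classes of such bundles to the set of sums $\sum_{\mu\in K,\,|\mu|=n}\pm\prod_{i\in\mu}v_i$.
\end{itemize}
\end{cor}

We turn to the second question. The complex $K$ is \emph{$2$-Leray} if $H^j(K_I;\Z)=0$ for all $I\subset[m]$ and all $j\geq2$. For $\mu\in K$ put
$$
\omega(\mu):=H^1(K\setminus\mu;\Z).
$$
For faces $\mu\subset\nu$ there is a restriction map $\omega(\mu)\to\omega(\nu)$. A system of subgroups $N_\mu\subset\omega(\mu)$ is \emph{saturated} if $N_\mu$ is the preimage of $N_\nu$ whenever $\mu\subset\nu$. We call $K$ \emph{reducible} if it is $2$-Leray and the only saturated system is $N_\mu=\omega(\mu)$.

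This can be decided by a finite computation. Start with the zero subgroups, and keep adding images and preimages under the restriction maps. The groups are finitely generated, so the process stops, and it produces the smallest saturated system.

\begin{thm}\label{thm3}
For a finite simplicial complex $K$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] For every compact connected Lie group $G$, every admissible $\theta$ is realized by exactly one $G$-bundle over $DJ(K)$.
\item[(ii)] Complex vector bundles over $DJ(K)$ are determined by their rank and Chern classes.
\item[(iii)] Oriented real vector bundles over $DJ(K)$ are determined by their rank, Pontrjagin classes and Euler class.
\item[(iv)] $K$ is reducible.
\end{itemize}
\end{thm}

In particular, uniqueness for the unitary groups alone forces both existence and uniqueness for all $G$.

Suppose that a face with one or two vertices lies in exactly one maximal face. The removal of all faces containing it is a \emph{$2$-collapse}. A complex is \emph{$2$-collapsible} if a sequence of such steps leads to a full simplex. Graphs are $2$-collapsible. So are the nerves of finite families of convex sets in the plane \cite{wegner}, which may have any dimension.

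\begin{cor}\label{cor2}
Every $2$-collapsible complex satisfies the conditions of Theorem \ref{thm3}. A triangulation of $S^{n-1}$ satisfies them if and only if $n\leq2$.
\end{cor}

Neither of the two classical notions can replace reducibility. The dunce hat is reducible but not $2$-collapsible, and a spine of the Poincar\'e homology sphere is $2$-Leray but not reducible (Examples \ref{examples}).

\begin{rem}
For $2$-Leray complexes we compute every set $\B(K,\theta)$ (Proposition \ref{count}). We give no general criterion for a single pair $(K,\theta)$ in which $K$ is not $2$-Leray and $\theta$ is not rigid. Such a criterion would have to say which homotopy groups of odd spheres vanish. Indeed, if $K$ triangulates $S^d$, $d\geq2$, then the complex bundles of rank $r$ with total Chern class $1+\sum_iv_i$ correspond to the elements of $\pi_d(\C P^{r-1})\otimes\widehat\Z$.
\end{rem}

The closest earlier work is \cite{no2}, and we take from it the passage to $p$-adic mapping spaces and higher limits. There the obstruction groups are shown to vanish by using the stability of the homotopy groups of the classical groups. For general $G$ and $\theta$ no such stability is available. We use instead Goodwillie's higher Blakers-Massey theorem together with its dual \cite{goodwillie}; a similar use of this pair of theorems goes back to Dundas \cite{dundas}. The spaces $J_\alpha$ are topological versions of the coset complexes studied by Abels and Holz \cite{abho}. Compatible families $(\rho_\alpha)$ also describe the characteristic classes of algebraic bundles over toric varieties, see Payne \cite{payne} and Kaveh and Manon \cite{kama}. The notions of collapsibility and of Leray complexes used above are Wegner's \cite{wegner}.

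Section \ref{reduction} translates the problem into one about $p$-adic mapping spaces. In Section \ref{cubes} we relate these to the spaces $J_\alpha$, and in Section \ref{rigid} we prove Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor1}. Section \ref{limits} expresses reducibility through higher limits. The last section constructs non-isomorphic bundles with equal characteristic classes and proves Theorem \ref{thm3} and Corollary \ref{cor2}.

Throughout, connected spaces are non-empty, bundles are counted up to isomorphism, and coefficients are integral unless others are named.

\section{Reduction to $p$-adic mapping spaces}\label{reduction}

Let $\catk$ be the poset of faces of $K$. We use the bar construction for classifying spaces, so that $B$ is a functor which preserves products. Inclusions of subcomplexes induce cofibrations of Davis-Januszkiewicz spaces, and $\hocolim_{\catk}BT^\alpha\to DJ(K)$ is an equivalence \cite{nora}. We write $X\p$ for the $p$-completion of \cite{boka}, and $\holim_K$ for homotopy limits over $\catk^{op}$.

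\begin{thm}[\cite{no1}, \cite{blno}]\label{tori}
Let $S$ be a torus and $G$ a compact connected Lie group.
\begin{itemize}
\item[(i)] The set $[BS,BG]$ is in bijection with the conjugacy classes of homomorphisms $S\to G$, and its elements are distinguished by rational cohomology.
\item[(ii)] For $\rho\colon S\to G$ with centralizer $C_G(\rho)$, the multiplication $C_G(\rho)\times S\to G$ induces a map $BC_G(\rho)\to\map(BS,BG\p)_{B\rho}$, and this map is a $p$-completion.
\end{itemize}
\end{thm}

Recall that the centralizer $C$ of a torus in $G$ is connected, that $G/C$ is simply connected, and hence that $\pi_1(C)\to\pi_1(G)$ is onto.

Let $\theta$ be admissible. For $\beta\subset\alpha$ the restriction of $\rho_\alpha$ to $T^\beta$ is conjugate to $\rho_\beta$. So we have two functors on $\catk^{op}$,
$$
F_p(\alpha):=\map(BT^\alpha,BG\p)_{B\rho_\alpha},\qquad \Lambda(\alpha):=\pi_1(C_G(\rho_\alpha)).
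$$
The maps of $\Lambda$ do not depend on the choice of conjugating elements, because the centralizers are connected, and they are all surjective. The spaces $F_p(\alpha)$ are simply connected, and $\pi_2F_p\cong\Lambda\otimes\Z\p$.

Suppose that all $\rho_\beta$ are restrictions of a single homomorphism, as we can arrange over a simplex. We then write $C_\beta:=C_G(\rho_\beta)$. In this case Theorem \ref{tori}(ii) gives a natural transformation $BC_\beta\to F_p(\beta)$, so that the diagram $F_p$ is weakly equivalent to $\beta\mapsto(BC_\beta)\p$.

Let $X_p(K)$ be the space of those maps $DJ(K)\to BG\p$ whose restriction to each $BT^\alpha$ lies in $F_p(\alpha)$. Then $X_p(K)\simeq\holim_KF_p$. Restriction to a subcomplex is a fibration, and unions of subcomplexes give pull back squares. The next argument follows \cite[Section 4]{no2}.

\begin{prop}\label{arith}
For admissible $\theta$, completion induces a bijection $\B(K,\theta)\cong\prod_p\pi_0X_p(K)$.
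\end{prop}

\begin{proof}
By Sullivan's arithmetic square, $BG$ is the homotopy pull back of $BG_0\to A\leftarrow\prod_pBG\p$, where $BG_0$ is the rationalization of $BG$ and $A$ is that of the product. Both $BG_0$ and $A$ are products of Eilenberg-MacLane spaces of even degrees. As $DJ(K)$ has no cohomology in odd degrees, every component of $\map(DJ(K),A)$ is simply connected. Therefore $[DJ(K),-]$ takes the square to a pull back of sets.

We regard $\theta$ as an element of $[DJ(K),BG_0]$. A bundle realizing $\theta$ restricts to $B\rho_\alpha$ on $BT^\alpha$, so its completions lie in the $X_p(K)$. Conversely, any element of $\prod_p\pi_0X_p(K)$ has the same image as $\theta$ in $[DJ(K),A]$. Indeed, this set embeds in $\prod_\alpha[BT^\alpha,A]$, where both images are given by the maps $B\rho_\alpha$.
\end{proof}

Let $F$ be any functor from $\catk^{op}$ to connected spaces. Its \emph{total fibre} at $\alpha$ is the homotopy fibre of $F(\alpha)\to\holim_{\partial\Delta[\alpha]}F$ over a point of the image. At $\alpha=\emptyset$ this means $F(\emptyset)$.

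\begin{lem}\label{glue}
If all total fibres of $F$ are connected, then $\holim_KF$ is connected. If the total fibres at the non-maximal faces are connected, then $\holim_KF$ is non-empty.
\end{lem}

\begin{proof}
We use induction on the number of faces. Let $\alpha\neq\emptyset$ be a maximal face and let $K'$ consist of the other faces. The map $\holim_KF\to\holim_{K'}F$ is a homotopy pull back of $F(\alpha)\to\holim_{\partial\Delta[\alpha]}F$. Under either hypothesis the target of the last map is connected, by the first claim for $\partial\Delta[\alpha]$. So all its homotopy fibres are equivalent to the total fibre at $\alpha$. They are non-empty, and under the first hypothesis they are connected.
\end{proof}

\section{Cubes of centralizers}\label{cubes}

An \emph{$\alpha$-cube} $F$ is a contravariant functor from the subsets of $\alpha$ to pointed spaces. It is \emph{$k$-cartesian} if $F(\alpha)\to\holim_{\beta\neq\alpha}F(\beta)$ is $k$-connected, and \emph{$k$-cocartesian} if $\hocolim_{\beta\neq\emptyset}F(\beta)\to F(\emptyset)$ is $k$-connected. For disjoint $\sigma,\tau\subset\alpha$ let $F(\sigma,\tau)$ be the $\tau$-cube $\beta\mapsto F(\sigma\cup\beta)$, and let $Y(\sigma,\tau)$ be its total fibre. For $i\notin\sigma\cup\tau$ there is a fibre sequence
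\begin{equation}\label{fibseq}
Y(\sigma,\tau\cup i)\lra Y(\sigma\cup i,\tau)\lra Y(\sigma,\tau),
\end{equation}
and there is a dual cofibre sequence of total cofibres \cite[Section 1]{goodwillie}.

\begin{thm}[{\cite[Theorems 2.5 and 2.6]{goodwillie}}]\label{bm}
Let $F$ be an $\alpha$-cube with $\alpha\neq\emptyset$, and let $k$ be a non-decreasing function on the non-empty subsets of $\alpha$. Let $\kappa$ be the minimum of $\sum_sk(\tau_s)$ over all partitions $\{\tau_s\}$ of $\alpha$ into non-empty sets.
\begin{itemize}
\item[(i)] If $F(\alpha\setminus\tau,\tau)$ is $k(\tau)$-cocartesian for all $\tau\neq\emptyset$, then $F$ is $(1-|\alpha|+\kappa)$-cartesian.
\item[(ii)] If $F(\emptyset,\tau)$ is $k(\tau)$-cartesian for all $\tau\neq\emptyset$, then $F$ is $(|\alpha|-1+\kappa)$-cocartesian.
\end{itemize}
\end{thm}

For the connectivities which we need, these two estimates are inverse to each other. This is why we obtain an exact criterion.

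Fix a homomorphism $\rho\colon T^\alpha\to G$. For the rest of this section $F$ is the cube $\beta\mapsto BC_\beta$. We write $Y(\sigma,\tau)$ and $Y_p(\sigma,\tau)$ for the total fibres of the faces of $F$ and of $F_p$.

\begin{prop}\label{cubeprop}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $J_\tau$ satisfies \eqref{condition} for all non-empty $\tau\subset\alpha$.
\item[(ii)] $Y(\emptyset,\tau)$ is connected for all $\tau\subset\alpha$.
\item[(iii)] $Y_p(\emptyset,\tau)$ is connected for all $\tau\subset\alpha$ and all primes $p$.
\end{itemize}
\end{prop}

\begin{proof}
The coordinates $t_i$ project $J_\tau$ onto a simplex. Over the interior of the face $\beta$ the fibre is $G/\bigcap_{i\in\beta}C_i=G/C_\beta$. Thus $J_\tau$ is obtained by gluing the products $G/C_\beta\times|\Delta[\beta]|$, and
$$
J_\tau\simeq\hocolim_{\emptyset\neq\beta\subset\tau}G/C_\beta .
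$$
This is the homotopy fibre of $\hocolim_{\emptyset\neq\beta\subset\tau}BC_\beta\to BG$. A homotopy colimit of simply connected spaces over a contractible category is simply connected. So $J_\tau$ satisfies \eqref{condition} if and only if it is $(|\tau|-1)$-connected, that is, if and only if $F(\emptyset,\tau)$ is $|\tau|$-cocartesian.

(i)$\Rightarrow$(ii). For $\tau\ne\emptyset$ let $h_*(\sigma,\tau)$ be the reduced homology of the total cofibre of $F(\sigma,\tau)$. All spaces involved are simply connected. So $F(\sigma,\tau)$ is $|\tau|$-cocartesian if and only if $h_j(\sigma,\tau)=0$ for $j\leq|\tau|$. By assumption this holds for $\sigma=\emptyset$. It follows for all $\sigma$ by induction on $|\sigma|$, from the exact sequences
$$
h_{j+1}(\sigma,\tau\cup i)\lra h_j(\sigma\cup i,\tau)\lra h_j(\sigma,\tau).
$$
Now apply Theorem \ref{bm}(i) to $F(\emptyset,\tau)$, with $k$ the cardinality function. Then $\kappa=|\tau|$. The cube is $1$-cartesian, so its total fibre is connected.

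(ii)$\Rightarrow$(i). By Lemma \ref{glue}, $\holim_{\partial\Delta[\tau]}F$ is connected. Hence every $F(\emptyset,\tau)$ is $1$-cartesian. Theorem \ref{bm}(ii), with $k=1$ and $\kappa=1$, shows that $F(\emptyset,\tau)$ is $|\tau|$-cocartesian.

(ii)$\Leftrightarrow$(iii). By \eqref{fibseq} and induction on $|\sigma|$, Condition (ii) implies that all $Y(\sigma,\tau)$ are connected, and (iii) implies that all $Y_p(\sigma,\tau)$ are connected. Assume either condition. We prove by induction on $|\tau|$ that $Y(\sigma,\tau)$ is a connected nilpotent space of finite type and that $Y(\sigma,\tau)\to Y_p(\sigma,\tau)$ is a $p$-completion for all $p$. This gives the other condition.

For $\tau=\emptyset$ the claim is Theorem \ref{tori}(ii). For the inductive step write \eqref{fibseq} as $Y\to Y'\to Y''$, where the claim is known for $Y'$ and $Y''$. Under (ii), $Y$ is connected. Under (iii), the $p$-completion of $Y'\to Y''$ has connected fibre, so $H_1(Y';\F_p)\to H_1(Y'';\F_p)$ is onto for all $p$. By finite generation $H_1(Y')\to H_1(Y'')$ is onto. Since $\pi_1(Y'')$ is nilpotent, $\pi_1(Y')\to\pi_1(Y'')$ is onto, and again $Y$ is connected.

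Finally, if a map of connected nilpotent spaces of finite type has a connected homotopy fibre, then this fibre is nilpotent of finite type and $p$-completion preserves the fibre sequence \cite[Chapter II, \S4]{boka}. This completes the induction.
\end{proof}

\section{Rigid characteristic classes}\label{rigid}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i)$\Rightarrow$(ii). The homomorphism attached by $f^*\theta$ to a face of $K'$ is the one attached by $\theta$ to its image. So $f^*\theta$ is admissible and rigid. By Proposition \ref{cubeprop} and Lemma \ref{glue} all spaces $X_p(K')$ are connected, and Proposition \ref{arith} applies. The second part of Lemma \ref{glue} gives the last statement of the theorem in the same way. The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Fix a face $\alpha$ and put $O:=O_\alpha$. The composition $DJ(O)\to BT^\alpha\to BG$ realizes the pull back of $\theta$. By (iii) and Proposition \ref{arith}, every $X_p(O)$ is therefore connected. Let $b\in X_p(O)$ be the completion of this composition.

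For $\tau\subset\alpha$ let $Z_\tau\subset X_p(O)$ consist of the maps which agree with $b$ on $DJ(O\setminus j_+)$ for all $j\in\tau$. We show by induction that $Z_\tau$ is connected, starting from $Z_\emptyset=X_p(O)$. Let $i\in\alpha\setminus\tau$. Let $Z'\subset X_p(O\setminus i_+)$ consist of the maps which agree with $b$ on $DJ(O\setminus\{i_+,j_+\})$ for all $j\in\tau$. Restriction gives a fibration
$$
Z_{\tau\cup i}\lra Z_\tau\lra Z'.
$$
The retraction $O\to O\setminus i_+$ which sends $i_+$ to $i_-$ commutes with the folding map and preserves each $O\setminus j_+$, $j\in\tau$. Composition with it is a base point preserving section of the fibration. So $\pi_1(Z_\tau)\to\pi_1(Z')$ is onto, and $Z_{\tau\cup i}$ is connected.

The subcomplexes $O\setminus j_+$, $j\in\alpha$, cover all faces of $O$ except $\{j_+:j\in\alpha\}$. Hence $Z_\alpha$ is the fibre of $F_p(\alpha)\to X_p(\partial\Delta[\alpha])$, which is the total fibre of $F_p$ at $\alpha$. It is connected for all $\alpha$ and $p$, so $\theta$ is rigid by Proposition \ref{cubeprop}.
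\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The projection of $J_\alpha$ onto a simplex gives a spectral sequence
$$
E^1_{s,q}=\bigoplus_{\beta\subset\alpha,\ |\beta|=s+1}H_q(G/C_\beta)\ \Longrightarrow\ H_{s+q}(J_\alpha).
$$
The odd rows vanish, and the row $q=0$ is the chain complex of the simplex.

(i) We have seen that $J_\alpha$ is simply connected, which proves the first claim. There are natural isomorphisms $H_2(G/C_\beta)\cong\ker(\pi_1C_\beta\to\pi_1G)\cong Q/Q_\beta$, where $Q_\beta$ is the coroot lattice of $C_\beta$. Hence $H_2(J_\alpha)=E^2_{0,2}=Q/\sum_{i\in\alpha}Q_i$, which proves the second.

(ii) Let $\Sigma_i$ be the set of simple roots which are non-zero on $x_i$, and let $\Sigma_\beta:=\bigcup_{i\in\beta}\Sigma_i$. The simple roots of $C_\beta$ are those outside $\Sigma_\beta$. If a simple root lies in three sets $\Sigma_i,\Sigma_j,\Sigma_k$, then its coroot is not in $Q_i+Q_j+Q_k$, and $\theta$ is not rigid by Part (i).

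Suppose that each simple root lies in at most two of the $\Sigma_i$, $i\in\alpha$. For $w$ in the Weyl group let $\ell(w)$ be its length and $D(w)$ the set of simple roots which it makes negative. Then $|D(w)|\leq\ell(w)$. The Schubert classes $[w]$ with $D(w)\subset\Sigma_\beta$ form a basis of $H_*(G/C_\beta)$, and $[w]$ has degree $2\ell(w)$. The projection $G/C_\beta\to G/C_{\beta'}$ sends $[w]$ to $[w]$ if $D(w)\subset\Sigma_{\beta'}$, and to zero otherwise \cite{bgg}. So $(E^1,d^1)$ is a direct sum of complexes indexed by the elements $w$.

Let $0<2\ell(w)<|\alpha|$. At most $2|D(w)|<|\alpha|$ of the sets $\Sigma_i$ meet $D(w)$, so we can choose one which does not. The condition $D(w)\subset\Sigma_\beta$ is unaffected by adding this vertex $i$ to $\beta$ or removing it, and it fails for $\beta=\emptyset$. So the summand of $w$ is the mapping cone of an isomorphism. Thus $E^2_{s,q}=0$ for $0<q<|\alpha|$, and \eqref{condition} follows.

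(iii) By Proposition \ref{cubeprop} it suffices to show, for each face $\alpha\neq\emptyset$, that the $\alpha$-cube $BC_\beta$ has a connected total fibre. If one of the circles acts trivially, the cube is constant in that direction and the total fibre is contractible. Otherwise the representation is an orthogonal sum $V_0\oplus\bigoplus_{i\in\alpha}V_i$. Here $V_0$ is trivial, and on $V_i\neq0$ only the $i$-th circle acts, without non-zero fixed vectors.

The group $H_i$ of equivariant linear isometries of $V_i$ is a product of unitary groups. Let $G_\beta\subset G$ be the pointwise stabilizer of $\bigoplus_{i\in\beta}V_i$. We get a fibre sequence of cubes
$$
BG_\beta\lra BC_\beta\lra\prod_{i\in\beta}BH_i .
$$
The total fibre of the third cube is $BH_i$ if $\alpha=\{i\}$, and is contractible if $|\alpha|\geq2$. The first cube has the same total fibre as the cube of Stiefel manifolds $G/G_\beta$.

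Put $d=|\alpha\setminus\beta|$. Then $G_\beta=U(t)$ with $t\geq d$, or $G_\beta=SO(t)$ with $t\geq2d$. In both cases $G/G_\beta$ is $d$-connected. By \eqref{fibseq} and induction on $|\tau|$, the face $(\sigma,\tau)$ of this cube has an $(|\alpha|-|\sigma|-|\tau|)$-connected total fibre. So the first and the third cube have connected total fibres, and hence so has the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Consider a bundle as in (i) or (ii), and a face $\alpha$. Let $\chi_j=\sum_{i\in\alpha}a_{ji}v_i$ be the non-zero weights of $\rho_\alpha$. In the real case we take one weight for each irreducible plane. The hypothesis on $c_1^2-2c_2$, or on $p_1$, says that $\sum_j\chi_j^2=\sum_{i\in\alpha}v_i^2$. Thus the integer matrix $(a_{ji})$ has orthonormal columns. So the non-zero weights are $\pm v_i$, exactly one for each $i\in\alpha$, and in the complex case $c_1$ forces all signs to be positive.

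This gives the bounds on the rank, and determines all Chern or Pontrjagin classes. In the real case the Euler class restricts on $\alpha$ to $\pm\prod_{i\in\alpha}v_i$ if $s=2|\alpha|$, and to zero otherwise. Conversely, each of the resulting systems of classes is induced on every face by such a representation, suitably oriented. So it is admissible, and it is rigid by Theorem \ref{thm2}(iii). By Theorem \ref{thm1} exactly one bundle realizes it.
\end{proof}

\section{Higher limits over $2$-Leray complexes}\label{limits}

In this section $K$ is $2$-Leray, and $\Pi$ denotes a functor from $\catk^{op}$ to abelian groups. We call $\Pi$ \emph{surjective} if all its maps are onto. The groups $\lim^j\Pi$ are the cohomology of the standard complex with $j$-th term $\prod_{\beta_0\subsetneq\dots\subsetneq\beta_j}\Pi(\beta_0)$. They commute with direct sums and vanish for large $j$. We write $A^*:=\Hom(A,\Q/\Z)$.

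\begin{lem}\label{dual}
For every $\Pi$ we have $\lim^j\Pi=0$ for $j\geq3$, and $(\lim^2\Pi)^*\cong\Nat(\omega,\Pi^*)$. In particular, $\lim^2$ is right exact.
\end{lem}

\begin{proof}
For $\mu\in K$ let $P_\mu$ be the subfunctor of the constant functor $\Z$ which is $\Z$ on the subsets of $\mu$ and zero elsewhere. Then $\Nat(P_\mu,\Pi)=\Pi(\mu)$, so every functor is a quotient of a sum of functors $P_\mu$.

The standard complex of $P_\mu$ is the cochain complex of the nerve of $\catk$ relative to the nerve of the subposet $\{\beta:\beta\not\subset\mu\}$. The first nerve is a cone. The map $\beta\mapsto\beta\setminus\mu$ deforms the second onto the barycentric subdivision of $K\setminus\mu$. Hence
$$
\lim{}^jP_\mu\cong H^{j-1}(K\setminus\mu)\qquad\text{for }j\geq2,
$$
naturally in $\mu$. This group vanishes for $j\geq3$. If $j\geq3$ and $\lim^{j+1}$ vanishes on all functors, then $\lim^j$ is right exact, and so it vanishes on all functors too. Descending induction gives the first claim.

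An element $x\in\Pi(\mu)$ induces a map $x_*\colon\omega(\mu)=\lim^2P_\mu\to\lim^2\Pi$. Send $\phi\in(\lim^2\Pi)^*$ to the transformation which takes $h\in\omega(\mu)$ to the character $x\mapsto\phi(x_*h)$. For $\Pi=P_\mu$ this is an isomorphism, since $\Nat(\omega,P_\mu^*)=\Nat(P_\mu,\omega^*)=\omega(\mu)^*$. Both sides turn sums into products and cokernels into kernels. So it is an isomorphism for all $\Pi$.
\end{proof}

\begin{prop}\label{redlim}
{\rm(i)} If $K$ is reducible, then $\lim^2\Pi=0$ for every surjective $\Pi$.

{\rm(ii)} If $K$ is not reducible, there is a surjective functor $\Pi$ with finite values such that $\Pi(\emptyset)=0$ and $\lim^2\Pi\neq0$.
\end{prop}

\begin{proof}
(i) All maps of $\Pi^*$ are injective. So the kernel of any transformation $\omega\to\Pi^*$ is a saturated system, and the transformation is zero. Now apply Lemma \ref{dual}.

(ii) Let $N\neq\omega$ be saturated. Then $\Psi:=\omega/N$ is a non-zero quotient of $\omega$ whose maps are injective. We may assume that its values are finite. Indeed, if they are not, first divide by the torsion subgroups. Then reduce modulo a prime $p$ such that no cokernel of a map of the resulting functor has $p$-torsion. Both steps keep the functor non-zero and its maps injective.

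The functor $\Psi^*$ is surjective, and $\lim^2\Psi^*\neq0$ by Lemma \ref{dual}. Let $\Pi(\alpha)$ be the kernel of $\Psi^*(\alpha)\to\Psi^*(\emptyset)$. Then $\Pi$ is surjective and $\Pi(\emptyset)=0$. The quotient $\Psi^*/\Pi$ is constant and has no higher limits, so $\lim^2\Pi\cong\lim^2\Psi^*$.
\end{proof}

\begin{prop}\label{count}
If $K$ is $2$-Leray and $\theta$ is admissible, then there is a bijection $\B(K,\theta)\cong(\lim^2\Lambda)\otimes\widehat\Z$.
\end{prop}

\begin{proof}
We apply obstruction theory for diagrams \cite{dwka}, \cite{wojtkowiak} to the Postnikov tower of $F_p$, whose first stage is trivial. A point in the homotopy limit of the $(j-1)$-st stage lifts to the $j$-th stage if and only if an obstruction in $\lim^{j+1}\pi_jF_p$ vanishes. In that case the space of lifts has homotopy groups $\pi_t=\lim^{j-t}\pi_jF_p$ for $t\geq0$.

By Lemma \ref{dual} all obstructions vanish. The spaces of lifts are $(j-3)$-connected for $j\geq3$. Hence $\pi_0X_p(K)$ is already attained at the second stage, where it is $\lim^2\pi_2F_p=(\lim^2\Lambda)\otimes\Z\p$. The group $\lim^2\Lambda$ is finitely generated, so the claim follows from Proposition \ref{arith}.
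\end{proof}

\section{Bundles with equal characteristic classes}\label{nonunique}

We first deal with complexes which are not $2$-Leray. Let $C$ be the centralizer of a torus in a compact connected Lie group $H$. Let $D$ be the diagram with $D(\emptyset)=BH\p$ and $D(\beta)=BC\p$ for all non-empty $\beta\in K$. The homotopy fibre of $D(\beta)\to BH\p$ is contractible for $\beta=\emptyset$, and is $(H/C)\p$ otherwise. This gives a fibre sequence $\map(|K|,(H/C)\p)\to\holim_KD\to BH\p$. The base is simply connected, so
\begin{equation}\label{constant}
\pi_0\holim_KD\cong[\,|K|,(H/C)\p\,],
\end{equation}
naturally in the pair $(H,C)$. With $H=G$, this computes $\pi_0X_p(K)$ when $\theta$ comes from a homomorphism $T^m\to G$ which is the same on all coordinate circles.

\begin{lem}\label{hopf}
Let $M$ be a finite complex whose highest non-zero cohomology group has degree $e\geq2$. There are a prime $p$ and a map $g\colon M\to S^e$ which is non-zero on $H^e(-;\F_p)$. Suppose that $T$ acts freely and smoothly on a simply connected closed manifold $V$, and that $s\colon S^e\to V$ is surjective on $H^e$. Then the composition of $sg$ with $V\to(V/T)\p$ is not null-homotopic.
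\end{lem}

\begin{proof}
Above degree $e$ the cohomology of $M$ vanishes with all coefficients. So every map $M\to K(\Z,e)$ lifts to $S^e$. Take for $g$ a lift of a class which is non-zero modulo some prime $p$.

If the composition were null-homotopic, then $M\to V\p$ would factor up to homotopy through the fibre inclusion $T\p\to V\p$. This inclusion is null-homotopic, since $V$ is simply connected. But $M\to V\p$ is non-zero on $H^e(-;\F_p)$.
\end{proof}

\begin{prop}\label{nonleray}
If $K$ is not $2$-Leray, then Conditions {\rm(ii)} and {\rm(iii)} of Theorem \ref{thm3} both fail.
\end{prop}

\begin{proof}
Let $d\geq2$ be maximal such that $H^d(K_I)\neq0$ for some $I$, and choose a minimal such $I$. Since $DJ(K_I)$ is a retract of $DJ(K)$, we may assume that $K=K_I$. In each case below $\theta$ comes from a homomorphism $\rho\colon T^m\to G$. So all $X_p(K)$ are non-empty, and by Proposition \ref{arith} it suffices to show that one of them is disconnected.

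In the real case choose $a\geq2$ with $d\in\{2a-2,2a-1\}$. Let $G=SO(2a)$, and let every circle rotate the first coordinate plane. Then $G/C=V/T$, where $V=SO(2a)/SO(2a-2)$ is the unit tangent bundle of $S^{2a-1}$. This bundle has a section. Both the section and the inclusion of a fibre are surjective in cohomology. So Lemma \ref{hopf} and \eqref{constant} apply.

In the complex case with $d=2a-1$, let $G=U(a)$ and let every circle act by $\diag(z,1,\dots,1)$. Then $G/C=S^{2a-1}/T$, and we conclude in the same way. For $d=2$ we use this homomorphism with $G=U(2)$. Then $G/C=S^2$, and the map $g$ of Lemma \ref{hopf} gives a second component.

There remains the complex case with $d=2a\geq4$. Choose a vertex $u$, with link $\lk u$ and star $\st u$. By the choice of $d$ and $I$ we have $H^j(K\setminus u)=0$ for $j\geq d$. The Mayer-Vietoris sequence of $K=(K\setminus u)\cup\st u$ then shows that the highest non-zero cohomology group of $\lk u$ has degree $2a-1$.

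Let $G=U(a+1)$. Let the circle of $u$ act by $\diag(1,\dots,1,z)$, and all others by $\diag(z,1,\dots,1)$. Since $DJ(\st u)=DJ(\lk u)\times BT$, the space $X_p(\st u)$ is the homotopy limit of $\beta\mapsto F_p(\beta\cup u)$ over $\lk u$. We apply \eqref{constant} to $\lk u$, with $H=U(a)\times U(1)$ and with $H=G$. This identifies the restriction $\pi_0X_p(\st u)\to\pi_0X_p(\lk u)$ with the map
$$
[\,|\lk u|,(\C P^{a-1})\p\,]\lra[\,|\lk u|,(\C P^{a})\p\,]
$$
induced by the inclusion. By Lemma \ref{hopf}, for some $p$ there is a non-trivial class on the left which factors through the Hopf map $S^{2a-1}\to\C P^{a-1}$. It becomes trivial on the right. So two different components of $X_p(\st u)$ restrict to the component of $B\rho$ in $X_p(\lk u)$. Both can be glued to $B\rho$ on $DJ(K\setminus u)$, and $X_p(K)$ is disconnected.
\end{proof}

For $2$-Leray complexes we have to produce representations from an abstract surjective functor. A weight of $T^\alpha$ is determined by its restrictions to the vertices of $\alpha$, but an element of $\Pi(\alpha)$ need not be. We overcome this by writing each element as a sum of shares held by the vertices, as in additive secret sharing.

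\begin{prop}\label{realize}
Let $\Pi$ be a surjective functor with finite values and $\Pi(\emptyset)=0$. There is an $r$ such that, for $G=U(r)$ as well as for $G=SO(2r)$, some admissible $\theta$ admits an epimorphism $\Lambda\to\Pi$.
\end{prop}

\begin{proof}
For each vertex $i$ put $A_i:=\prod_{\sigma\in K,\,i\in\sigma}\Pi(\sigma)$. For a face $\alpha$ we write the elements of $\prod_{i\in\alpha}A_i$ as $y=(y_{\sigma,i})$, with $y_{\sigma,i}\in\Pi(\sigma)$. Let $E(\alpha)$ be the subgroup of those $y$ for which there is an $x\in\Pi(\alpha)$ with
$$
\sum_{i\in\sigma}y_{\sigma,i}=x|_\sigma\qquad\text{for all non-empty }\sigma\subset\alpha .
$$
The element $x$ is determined by $y$. The coordinate projections make $E$ a functor, and $y\mapsto x$ is an epimorphism $E\to\Pi$.

The functor $E$ is surjective. To lift an element of $E(\beta)$ to $E(\alpha)$, first lift the corresponding $x$ to $\Pi(\alpha)$. The equations for $\sigma\subset\beta$ already hold. Every other equation contains a new variable $y_{\sigma,i}$ with $i\notin\beta$, which occurs in no other equation. So the system can be solved.

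Choose injections $w_i\colon A_i\to\{1,2,\dots\}$. For $y=(y_i)_{i\in\alpha}\in E(\alpha)$ let $\chi_y$ be the character $\prod_{i\in\alpha}z_i^{w_i(y_i)}$ of $T^\alpha$. Let $r:=\prod_i|A_i|$, which is a multiple of each $|E(\alpha)|$, and put
$$
\rho_\alpha:=\bigoplus_{y\in E(\alpha)}\chi_y^{\oplus\, r/|E(\alpha)|}.
$$
All fibres of $E(\alpha)\to E(\beta)$ have the same size, so $\rho_\alpha|_{T^\beta}\cong\rho_\beta$. Hence these representations, and their realifications, define admissible homomorphisms $\theta$.

For $\alpha\neq\emptyset$ the characters $\chi_y$ are distinct and have positive exponents. So the centralizer of $\rho_\alpha$ is $\prod_yU(r/|E(\alpha)|)$, both in $U(r)$ and in $SO(2r)$. Thus, on non-empty faces, $\Lambda(\alpha)$ is naturally the free abelian group on the set $E(\alpha)$. Sending the generator $y$ to $x$, and $\Lambda(\emptyset)$ to zero, gives the epimorphism.
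\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The functor $\Lambda$ is surjective, so (iv) implies (i) by Propositions \ref{redlim}(i) and \ref{count}. Clearly (i) implies (ii) and (iii).

Suppose that (ii) or (iii) holds. By Proposition \ref{nonleray}, $K$ is $2$-Leray. If $K$ is not reducible, take $\Pi$ as in Proposition \ref{redlim}(ii) and $\theta$ as in Proposition \ref{realize}. Since $\lim^2$ is right exact, $\lim^2\Lambda$ maps onto $\lim^2\Pi\neq0$. By Proposition \ref{count} the set $\B(K,\theta)$ has more than one element, for $U(r)$ and for $SO(2r)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We show that $X_p(K)$ is connected for all $G$, $\theta$ and $p$, by induction on the number of collapses. This is clear for a full simplex. Let $K'$ arise from $K$ by a $2$-collapse at the face $\tau$, and let $\mu$ be the maximal face containing $\tau$. Then $K=K'\cup\Delta[\mu]$, and the intersection of these two complexes is the join of $\partial\Delta[\tau]$ and $\Delta[\mu\setminus\tau]$. So $X_p(K)\to X_p(K')$ is a homotopy pull back of
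$$
F_p(\mu)\lra\holim_{\beta\subsetneq\tau}F_p((\mu\setminus\tau)\cup\beta).
$$
Every map in the diagram $F_p$ has a simply connected homotopy fibre, since it is a map of simply connected spaces which is onto on $\pi_2$. As $|\tau|\leq2$, the displayed map has a connected target and, by \eqref{fibseq}, a connected fibre. Hence $X_p(K)$ is connected.

Finally, a triangulation of $S^{n-1}$ is a graph for $n\leq2$ and is not $2$-Leray for $n\geq3$.
\end{proof}

\begin{exas}\label{examples}
(i) Let $K$ triangulate $S^d$ with $d\geq2$. By \eqref{constant} and Proposition \ref{arith}, the complex bundles of rank $r$ with total Chern class $1+\sum_iv_i$ are in bijection with $\pi_d(\C P^{r-1})\otimes\widehat\Z$. For the boundary of the tetrahedron there are uncountably many in each rank $r\geq2$. For $d=6$ and $r=2$ there are exactly twelve.

\smallskip
(ii) Let $K$ triangulate a two-dimensional spine of the Poincar\'e homology sphere. It is acyclic, and its fundamental group has order $120$. Each $H^2(K_I)$ is a quotient of $H^2(K)=0$, so $K$ is $2$-Leray. Let $\widetilde K$ be the universal cover. Put $\Pi(\emptyset)=0$, and for $\alpha\neq\emptyset$ let $\Pi(\alpha)$ be the group of integer-valued functions on the set of lifts of $\alpha$ to $\widetilde K$. This functor is surjective. Its standard complex is the cochain complex of the barycentric subdivision of $\widetilde K$. Since $\widetilde K$ is simply connected with Euler characteristic $120$, we get $\lim^2\Pi\cong\Z^{119}$. By Proposition \ref{redlim}(i), $K$ is not reducible.

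\smallskip
(iii) Let $K$ triangulate the dunce hat. Every edge lies in at least two triangles, so no $2$-collapse is possible. As $K$ is contractible and two-dimensional, it is $2$-Leray. To see that it is reducible, let $\Pi$ be surjective with $\Pi(\emptyset)=0$. By Proposition \ref{redlim}(ii) it suffices to show that $\lim^2\Pi=0$.

A character of $\lim^2\Pi$ is a family of elements $z(u,e,t)\in\Pi^*(u)$, indexed by the flags $u\subset e\subset t$ of a vertex, an edge and a triangle, which vanishes on coboundaries. This means that, when two entries of the flag are fixed, the sum over the third is zero. The sum over $u$ is taken in $\Pi^*(e)$.

The maps of $\Pi^*$ are injective, so the six elements belonging to one triangle are either all zero or all non-zero. If an edge lies in exactly two triangles, both are of the same kind. Any two triangles of $K$ are joined through such edges. So it suffices to find one element which vanishes. For fixed $u$, the elements $z(u,e,t)$ define a $1$-cycle on the graph $\lk u$ with coefficients in $\Pi^*(u)$. The link of the singular vertex of the dunce hat consists of two circles joined by an arc, and every cycle vanishes on that arc. Hence $z=0$, and $K$ is reducible.
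\end{exas}

\end{document}
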